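\documentclass[11pt]{article}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\reals}{{\mathbb R}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calz}{{\mathcal Z}}
\newcommand{\sch}{{\mathscr S}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\GWF}{\mathrm{GWF}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Generalized Maslov cycles as projections of wavefront sets, and the integrability of their quantizations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
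\maketitle

\begin{abstract}
Weinstein showed that the pairing of the delta function with pure symplectic spinors is an integrable Fourier integral distribution on the lagrangian grassmannian, whose wavefront set projects onto a Maslov cycle. We replace the delta function by an arbitrary tempered distribution and determine exactly the smooth, Sobolev, Gevrey and analytic wavefront sets of the pairing. We characterize the cases in which it is a Fourier integral distribution attached to a nonlinear Maslov cycle, and we find the optimal $L^p$ and weak $L^p$ bounds for this class of distributions, including all the endpoints.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout this paper, $V=\reals^n_x\times\reals^n_\xi$ carries its standard symplectic structure, $\Lambda$ is the manifold of its lagrangian subspaces, and $d=\dim\Lambda=n(n+1)/2$. The cotangent space of $\Lambda$ at $L$ is the symmetric square $L\circledcirc L$. A dot over a vector space or bundle indicates that the zero vectors have been removed.

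Call a closed subset $K$ of $\dot V$ a {\bf double cone} if it is invariant under multiplication by all nonzero real numbers. It has a {\bf generalized Maslov cycle} $\Sigma_K=\{L\in\Lambda\mid L\cap K\neq\emptyset\}$, which is the projection of the closed conic set
$$\cals_K=\{(L,-v\circledcirc v)\mid v\in L\cap K\}\subset\dot T^*\Lambda .$$
The usual Maslov cycle corresponds to $K=\dot L_0$, where $L_0=\{x=0\}$. If a nonempty double cone $K$ is a lagrangian submanifold, we call it a {\bf Legendre cone}; these are the cones over the closed legendrian submanifolds of $\reals P^{2n-1}$. In that case $\Sigma_K$ consists of the linear legendrians which meet a fixed nonlinear one, so it is a nonlinear Maslov cycle of the kind studied by Givental \cite{gi}.

Each $L\in\Lambda$ is quantized by a line $E_L$ of tempered distributions on $\reals^n$, the {\bf pure symplectic spinors}. Starting from a result of Givental which shows that $\cals_{\dot L_0}$ is a smooth lagrangian submanifold, Weinstein \cite{we} proved that evaluation of these spinors at $0$ defines a locally integrable section over $\Lambda$, and that this section is a Fourier integral distribution of order $-d/4$ with wavefront set $\cals_{\dot L_0}$.

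Evaluation at $0$ is the pairing with the delta function $\delta_0$. We will see that every tempered distribution $u$ can be paired with the pure spinors to give a distribution $\phi_u$ on $\Lambda$, which depends only on the even part $u^+$ of $u$. Each of the three assertions in Weinstein's theorem then becomes a special case of a sharp statement.

The first concerns the wavefront set. With no hypothesis on $u$, Theorem \ref{thm-wf} gives the equality
$$\WF(\phi_u)=\cals_{\GWF(u^+)},$$
where $\GWF$ is H\"ormander's global wavefront set. The same equality holds for the Gevrey and analytic wavefront sets, and for the Sobolev wavefront sets with an explicit shift of index.

The second concerns the Fourier integral property. The lagrangian submanifolds which occur as $\WF(\phi_u)$ are exactly the $\cals_K$ for Legendre cones $K$. Moreover, $\phi_u$ belongs to H\"ormander's class $I^{\mu/2-d/4}(\Lambda,\cals_K)$ if and only if $u^+$ is a quantization of $K$ of order $\mu$, in the WKB sense (Proposition \ref{prop-lag} and Theorem \ref{thm-fid}). The delta function is a quantization of $\dot L_0$ of order $0$.

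The third, which takes the most work, concerns integrability. Put
\begin{equation}
\label{eq-mup}
\mu(p)=\min_{1\leq k\leq n}\Big(\frac{k(k+1)}{p}-k\Big),
\end{equation}
the minimum being over integers. For every Legendre cone and every quantization $u$ of order $\mu$, Theorem \ref{thm-lp} shows that $\phi_u\in L^p$ when $1\leq p<\infty$ and $\mu<\mu(p)$. At the endpoint $\mu=\mu(p)$, $p>1$, it shows that $\phi_u$ is in weak $L^p$ unless $p$ is one of $4,6,\ldots,2n$. Neither the range of orders nor the list of exceptions can be improved. In particular, $\phi_u$ is integrable for all orders $\mu<1$, and for order $0$ it is in weak $L^2$. The proof of integrability in \cite{we} rests on the formula $|\det A|^{-1/2}$ for the absolute value of the evaluation. No such formula is available when $K$ is nonlinear, and we make no genericity or analyticity assumption on $K$.

Several ingredients come from earlier work. Pairing with gaussians is the classical way to realize the even part of the metaplectic representation on the Siegel half space, as in Kashiwara and Vergne \cite{kv}. The global wavefront set was introduced in \cite{ho:q}; see \cite{rw,sw,cs} for its description by coherent states and for its Sobolev and Gevrey variants. Fourier integral operators with the symbols used here are treated in \cite{he}, and the quantizations of linear $K$ in \cite{csw}. Our estimate for $p=1$ uses the sector decomposition of Seeger, Sogge and Stein \cite{sss}. The one for $p>2n$ is essentially the known restriction theorem for the quadratic surface of maximal codimension \cite{mo,bl,ob}. The new analysis is in the range $2\leq p\leq 2n$, and especially at the endpoints. For an individual nonlinear $K$ and $p>4$ a better bound may hold; we do not try to determine it.

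Weinstein's example was meant to illustrate the idea that evaluation at a point should be a distribution on the space of distributions, visible through its pullbacks to finite dimensional families. If $U_g$ is a metaplectic operator, the value of $\phi_u$ on the spinor $U_g\delta_0$ is formally $(U_g^{-1}u)(0)$. Our results therefore describe this pullback on every orbit of the metaplectic group in the tempered distributions, the orbit of $\delta_0$ being the case treated in \cite{we}.

\section{Pairing with pure symplectic spinors}
\label{sec-pairing}

We write $\sch$ for the Schwartz space, $(u,w)=\int u\overline w$, and $A\cdot B=\operatorname{tr}A^TB$ for real matrices or vectors of the same shape.

The {\bf standard chart} on $\Lambda$ assigns to a symmetric matrix $A\in\Sym_n$ its graph $L_A=\{(x,Ax)\}$. A variation of $A$ is a bilinear form in $x$, and hence on $L_A$. This identification of $T_L\Lambda$ with the symmetric forms on $L$ is equivariant under $\Sp(V)$ (\cite{we}, Section 2). If $v=(x,Ax)$, the covector $-\frac12v\circledcirc v$ is represented in the chart by
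$$q(x)=-\tfrac12xx^T .$$

The line $E_L\subset\sch'(\reals^n)$ is the common kernel of the operators $\xi_0\cdot x+ix_0\cdot\partial_x$ for $(x_0,\xi_0)\in L$. Thus $E_{L_0}$ is spanned by $\delta_0$, and $E_{L_A}$ by $\theta_A(x)=e^{iAx\cdot x/2}$. To $g\in\Sp(V)$ corresponds a unitary metaplectic operator $U_g$, determined up to a phase (see \cite{fo}). It acts continuously on $\sch$ and $\sch'$, preserves parity, takes gaussians to gaussians, and maps $E_L$ onto $E_{gL}$. The translates of the standard chart cover $\Lambda$, and the $U_g\theta_A$ are frames over them. The pairing of such a frame with $e^{-|x|^2/2}$ is a gaussian integral, nonzero and analytic in $A$. Hence these frames make $E$ a real analytic line bundle.

For $u\in\sch$, the formula $\phi_u(\theta)=(u,\theta)$ defines a smooth section $\phi_u$ of the conjugate dual bundle $\overline E^*$.

\begin{prop}
\label{prop-def}
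The map $u\mapsto\phi_u$ has a unique weakly continuous extension from $\sch'$ to the distributional sections of $\overline E^*$. It is equivariant under the metaplectic operators, and $\phi_u=\phi_{u^+}$. In the standard chart and the frame $\theta_A$,
\begin{equation}
\label{eq-chart}
\phi_u(A)=\int u(x)e^{iA\cdot q(x)}dx ,
\end{equation}
in the sense that $\phi_u$ is $(2\pi)^{d/2}$ times the unitary inverse Fourier transform of $q_*u$.
\end{prop}

\pf
For $\chi\in C_c^\infty(\Sym_n)$, the average $\int\chi(A)\theta_A\,dA$ is a multiple of $\widehat\chi\circ q$. Since $|q(x)|=|x|^2/2$, this is an even Schwartz function, depending continuously on $\chi$. By equivariance and a partition of unity, the same is true of $\int_\Lambda\chi$ for each smooth density $\chi$ with values in $E$. We set $\phi_u(\chi)=(u,\int_\Lambda\chi)$. The stated properties follow, with uniqueness coming from the density of $\sch$ in $\sch'$.
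\qed

\medskip
For $u=\delta_0$, in a chart centered at $L_0$, we recover the oscillatory integral $(2\pi)^{-n/2}\int e^{-iA\xi\cdot\xi/2}d\xi$ of \cite{we}.\footnote{Since our pairing is conjugate linear in the spinor, $\phi_{\delta_0}$ is the complex conjugate of the section $\phi$ in \cite{we}. The coordinate $A$ in the oscillatory integral there is the negative of ours, so the two local formulas look the same. We use Lebesgue measure to identify half-densities on $\reals^n$ with functions.}

\section{The wavefront set of $\phi_u$}
\label{sec-wf}

\subsection{Coherent states and wavefront sets}

For $0<h\leq1$ and $\alpha=(x,\eta)\in T^*\reals^N$, the {\bf coherent state} at $\alpha$ is
$$\gamma^h_\alpha(y)=(\pi h)^{-N/4}e^{i\eta\cdot(y-x)/h-|y-x|^2/2h}.$$
With $d_h\alpha=(2\pi h)^{-N}d\alpha$, the map $w\mapsto(w,\gamma_\alpha^h)$ is an isometry from $L^2$ into $L^2(d_h\alpha)$, and
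\begin{equation}
\label{eq-res}
w=\int(w,\gamma^h_\alpha)\,\gamma^h_\alpha\,d_h\alpha
\end{equation}
weakly for $w\in\sch'$. For a bounded open set $\Omega$, put $\|w\|^2_{h,\Omega}=\int_\Omega|(w,\gamma^h_\alpha)|^2d_h\alpha$. We will use three decay conditions on a function $f$ of $h$:
\begin{equation}
\label{eq-decay}
f=O(h^\infty);\qquad \int_0^1h^{-2r}f^2\,\frac{dh}{h}<\infty;\qquad f=O\big(e^{-ch^{-1/\sigma}}\big)\ \text{ for some }c>0 .
\end{equation}
Here $r\in\reals$ and $\sigma\geq1$. A point of $\dot T^*\reals^N$ lies outside $\WF(w)$, the Sobolev wavefront set $\WF_{H^r}(w)$, or the Gevrey wavefront set $\WF_{G^\sigma}(w)$, if and only if it has a neighborhood $\Omega$ for which $\|w\|_{h,\Omega}$ satisfies the first, second, or third condition respectively (\cite{de}, Chapter I, and \cite{sj}; the Sobolev case is due to P.~G\'erard).\footnote{The first and third criteria are usually stated with the supremum over $\Omega$. This is equivalent, after shrinking $\Omega$, by \eqref{eq-res} and $|(\gamma^h_\alpha,\gamma^h_\beta)|=e^{-|\alpha-\beta|^2/4h}$. Tempered $w$ are reduced to compactly supported ones by Proposition \ref{prop-rules}(a).} The case $\sigma=1$ is the analytic wavefront set.

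For $u\in\sch'(\reals^n)$, let $u_h(y)=h^{-n/4}u(y/\sqrt h)$, so that $\|u_h\|_{h,\Omega}=\|u\|_{1,\Omega/\sqrt h}$. The {\bf global wavefront sets} $\GWF(u)$, $\GWF_{Q^{2r}}(u)$ and $\GWF_{G^\sigma}(u)$ are the closed conic subsets of $\dot V$ defined in the same way, with $\|u_h\|_{h,\Omega}$ in place of $\|w\|_{h,\Omega}$. Thus $v\notin\GWF(u)$ when $(u,\gamma^1_z)$ decreases rapidly in a cone around $v$, and $v\notin\GWF_{Q^s}(u)$ when $(1+|z|)^s(u,\gamma^1_z)$ is square integrable in such a cone. The Shubin space $Q^s$ is defined by the last condition on all of $V$. If $u$ is even, these sets are double cones.

A family $w_h$ in $\sch'$ is {\bf tempered} if $h^jw_h$ is bounded in $\sch'$ for some $j$. Suppose that $T$ is continuous on $\sch'$ and bounded on $L^2$, uniformly in $h$, and that
\begin{equation}
\label{eq-offdiag}
|(T\gamma^h_\beta,\gamma^h_\alpha)|\leq C_je^{-c/h}(1+|\beta|)^{-j}\qquad\text{for all }j,\ \alpha\in\Omega,\ \beta\notin\Omega' .
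\end{equation}
Then each tempered family satisfies
\begin{equation}
\label{eq-transfer}
\|Tw_h\|_{h,\Omega}\leq C\|w_h\|_{h,\Omega'}+Ce^{-c/2h}.
\end{equation}
Indeed, the part of the integral \eqref{eq-res} over $\Omega'$ has $L^2$ norm at most $\|w_h\|_{h,\Omega'}$, and \eqref{eq-offdiag} takes care of the rest.

For example, $|(U_g\gamma^1_z,\gamma^1_{z'})|\leq Ce^{-c|z'-gz|^2}$. Applying \eqref{eq-transfer} to $U_g^{\pm1}$ conjugated by the dilation $u\mapsto u_h$, we see that $U_g$ moves each of the global wavefront sets by $g$.

\subsection{Comparison of tempered families}

Let $w_h$ and $w_h'$ be tempered families, possibly on spaces of different dimensions. We write $(w_h,\alpha)\preceq(w_h',\alpha')$ if, for each neighborhood $\Omega'$ of $\alpha'$, there are a neighborhood $\Omega$ of $\alpha$ and positive constants such that
$$\|w_h\|_{h,\Omega}\leq C\|w_h'\|_{h,\Omega'}+Ce^{-c/h}.$$
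We write $\simeq$ if this holds in both directions. This is an equivalence relation. It survives multiplication of both families by a power of $h$, and it preserves each of the conditions \eqref{eq-decay}.

\begin{prop}
\label{prop-rules}
Tempered families obey the following rules.
\begin{enumerate}
\item[(a)] If $w_h=w'_h$ on a fixed neighborhood of $y_0$ for small $h$, then $(w_h,(y_0,\eta))\simeq(w_h',(y_0,\eta))$.
\item[(b)] If $\calf_h$ is the unitary Fourier transform with kernel $(2\pi h)^{-N/2}e^{-iy\cdot\eta/h}$, then $(w_h,(y,\eta))\simeq(\calf_hw_h,(\eta,-y))$.
\item[(c)] If $\delta_0$ is the delta function on $\reals^l$, then $(w_h\otimes\delta_0,(y,0;\eta,\tau))\simeq(h^{-l/2}w_h,(y,\eta))$ for every $\tau$.
\item[(d)] Suppose that $w_h=b\,(w_h'\circ\kappa)$ on a fixed neighborhood of $y_0$, where $\kappa$ is an analytic diffeomorphism and $b$ is an analytic function without zeros. Then $(w_h,(y_0,\kappa'(y_0)^T\zeta_0))\simeq(w'_h,(\kappa(y_0),\zeta_0))$.
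\end{enumerate}
\end{prop}

\pf
Rule (a) holds because a coherent state, cut off to vanish near its center, has exponentially small Schwartz seminorms. Rule (b) holds because $\calf_h\gamma^h_{(y,\eta)}$ is $\gamma^h_{(\eta,-y)}$ up to a phase. For (c), use product neighborhoods and the fact that the integral of $(\pi h)^{-l/2}e^{-|t|^2/h}(2\pi h)^{-l}$ over a bounded neighborhood of $(0,\tau)$ is comparable to $h^{-l}$.

In (d) it is enough, by symmetry, to prove $\preceq$. By (a), we may multiply $b$ by a cutoff equal to $1$ near $y_0$ and assume that $w_h=Tw_h'$, where $Tf=b\,(f\circ\kappa)$. Given $\Omega'$, we must find $\Omega$ for which \eqref{eq-offdiag} holds. The Schwartz seminorms of $T^*\gamma^h_\alpha$ are bounded by powers of $1/h$, so the left side of \eqref{eq-offdiag} is $O(h^{-k_j}(1+|\beta|)^{-j})$ for each $j$. On taking a geometric mean, it therefore suffices to bound it by $Ce^{-c/h}$ uniformly in $\beta\notin\Omega'$.

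With $\alpha=(x,\eta)$ and $\beta=(z,\zeta)$, the quantity in question is $(\pi h)^{-N/2}|\int be^{i\Psi/h}dy|$, where
$$\Psi(y)=\zeta\cdot(\kappa(y)-z)-\eta\cdot(y-x)+\tfrac i2(\kappa(y)-z)^2+\tfrac i2(y-x)^2 .$$
If $|z-\kappa(x)|\geq\eps$, then $\operatorname{Im}\Psi\geq c(\eps)>0$ on $\supp b$, and we are done.

Suppose instead that $|z-\kappa(x)|<\eps$. If $\eps$ and $\Omega$ are small, $\zeta$ stays away from $\zeta_0$. Hence $|\kappa'(x)^T\zeta-\eta|\geq c_0(1+|\zeta|)$, with a constant $c_0$ which need not change as $\eps$ decreases. Let $e$ be the unit vector in the direction of $\kappa'(x)^T\zeta-\eta$. On the complex ball $|y-x|\leq2r$, the gradient $\Psi'(y)$ differs from $\kappa'(x)^T\zeta-\eta$ by $O((r+\eps)(1+|\zeta|))$. We can thus fix $r$, $\eps$ and $\Omega$ so that $b$ and $\kappa$ are holomorphic on this ball and $\operatorname{Re}(e\cdot\Psi')\geq c_0/2$ there. Take a smooth $\chi$ with values in $[0,1]$, supported in $|y-x|\leq r$ and equal to $1$ for $|y-x|\leq r/2$, and move the contour to $y+ir\chi(y)e$. On the new contour,
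$$\operatorname{Im}\Psi\geq\tfrac12|y-x|^2+\tfrac12c_0r\chi(y)\geq c>0 .$$
This proves the required bound.
\qed

\subsection{Quadratic maps}

We now compare the two sides of \eqref{eq-chart}. Since a second quadratic map will appear in Section \ref{sec-fid}, we work in slightly greater generality.

\begin{prop}
\label{prop-quad}
Let $P:\reals^n\to\reals^N$ be a homogeneous quadratic map, and let $u\in\sch'$ be even and supported in a closed cone $\Gamma$ on which $P$ vanishes only at $0$. Define $w(A)=\int u(x)e^{iA\cdot P(x)}dx$ as in \eqref{eq-chart}. If $P'(x_0)$ is injective and $\Gamma\cap P^{-1}(P(x_0))=\{\pm x_0\}$, then for all $A\in\reals^N$,
$$\big(w,(A,P(x_0))\big)\simeq\big(h^{n/4}u_h,(x_0,-P'(x_0)^TA)\big).$$
\end{prop}

\pf
Since $|P(x)|\geq c|x|^2$ on a conic neighborhood of $\Gamma$, the pushforwards $P_*u_h$ form a tempered family. The substitution $x=y/\sqrt h$ gives
$$\calf_hw=(2\pi h)^{N/2}h^{-n/4}P_*u_h .$$
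Choose a linear map $R:\reals^{N-n}\to\reals^N$ whose image is complementary to that of $P'(x_0)$. Then $\kappa(y,t)=P(y)+Rt$ is an analytic diffeomorphism near $(x_0,0)$. As $P$ is proper on $\Gamma$, only small neighborhoods of $\pm x_0$ contribute to $P_*u_h$ near $P(x_0)$, and they contribute equally because $u$ is even. Therefore
$$|\det\kappa'|\,(P_*u_h)\circ\kappa=2\,u_h\otimes\delta_0$$
near $(x_0,0)$. Now apply rules (b), (d) and (c) in turn. The resulting power of $h$ is $N/2-n/4-(N-n)/2=n/4$.
\qed

\begin{thm}
\label{thm-wf}
For every $u\in\sch'(\reals^n)$, $s\in\reals$ and $\sigma\geq1$,
$$\WF(\phi_u)=\cals_{\GWF(u^+)},\qquad \WF_{H^{s/2+n/4}}(\phi_u)=\cals_{\GWF_{Q^s}(u^+)},\qquad\WF_{G^\sigma}(\phi_u)=\cals_{\GWF_{G^\sigma}(u^+)} .$$
In particular, the singular support of $\phi_u$ is the generalized Maslov cycle $\Sigma_{\GWF(u^+)}$, and $\phi_u\in H^{s/2+n/4}$ if and only if $u^+\in Q^s$.
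\end{thm}

\pf
We may assume that $u$ is even. Both sides of each equality are equivariant, so we may work in the standard chart. The support of $\calf_h\phi_u$ lies in the closed cone $q(\reals^n)$. By rules (a) and (b), a covector outside this cone belongs to none of the wavefront sets of $\phi_u$.

For $x_0\neq0$, Proposition \ref{prop-quad} applies with $P=q$ and $\Gamma=\reals^n$. Since $-q'(x_0)^TA=Ax_0$, it gives
$$\big(\phi_u,(A,q(x_0))\big)\simeq\big(h^{n/4}u_h,(x_0,Ax_0)\big).$$
The factor $h^{n/4}$ does not affect the first and third conditions in \eqref{eq-decay}, and it shifts $r$ by $n/4$ in the second.
\qed

\begin{rmk}
Away from $\Sigma_{\GWF(u^+)}$, the value of $\phi_u$ on $\theta\in E_L$ is given by the absolutely convergent integral $\int(u^+,\gamma^1_z)(\gamma^1_z,\theta)\,d_1z$. In fact, the first factor decreases rapidly in a cone around $L$, and the second is $O(e^{-c\operatorname{dist}(z,L)^2})$, locally uniformly in $L$. So the formula follows from \eqref{eq-res} and Fubini's theorem.
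\end{rmk}

\section{Fourier integral distributions associated with $\cals_K$}
\label{sec-fid}

We first decide when $\cals_K$ is lagrangian. The argument is the reduction used for linear $K$ in Section 5 of \cite{we}; the ``if'' part is a form of Givental's result (\cite{gi}, Section 10).

\begin{prop}
\label{prop-lag}
For a nonempty double cone $K$, the set $\cals_K$ is a lagrangian submanifold if and only if $K$ is a Legendre cone.
\end{prop}

\pf
Over the standard chart, $(A,x)\mapsto(A,q(x))$, $x\neq0$, is a double covering of the submanifold $\calc=\cals_{\dot V}$. The map $(A,x)\mapsto(x,\xi)=(x,Ax)$ is a submersion with fibres of dimension $d-n$. So $\cals_K$ is locally the product of $K$ with $\reals^{d-n}$, and it is a submanifold of dimension $d$ exactly when $K$ is one of dimension $n$. On $\calc$, the canonical one-form is $q(x)\cdot dA=\frac12(\xi\cdot dx-x\cdot d\xi)$, the pullback of a primitive of the symplectic form of $V$. Hence $\cals_K$ is isotropic exactly when $K$ is.
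\qed

\subsection{Quantizations of a Legendre cone}

From now on $K$ is a Legendre cone. As usual, $a\in S^\mu$ means that $|\partial^\alpha a(x)|\leq C_\alpha(1+|x|)^{\mu-|\alpha|}$ for all $\alpha$. A {\bf WKB state} of order $\mu$ for $K$ is a function $ae^{iH}$ on $\reals^n$ of the following kind. The phase $H$ is real, even, smooth away from $0$, and homogeneous of degree $2$. The amplitude $a\in S^\mu$ is even, vanishes near $0$, and is supported in a closed cone, on a conic neighborhood of which $(x,H'(x))\in K$.

An even $u\in\sch'$ is a {\bf quantization} of $K$ of order $\mu$ if, for each $v\in\dot V$, there are $g\in\Sp(V)$ and a WKB state $w$ of order $\mu$ for $g^{-1}K$, possibly zero, such that $v\notin\GWF(u-U_gw)$. For instance, $\delta_0$ is the Fourier transform of a constant, so it is a quantization of $\dot L_0$ of order $0$.

We set $m=\mu/2-d/4$ and abbreviate $I^m(\Lambda,\cals_K;\overline E^*)$ to $I^m(\cals_K)$.

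\begin{thm}
\label{thm-fid}
For $u\in\sch'$, the distribution $\phi_u$ belongs to $I^m(\cals_K)$ if and only if $u^+$ is a quantization of $K$ of order $\mu$. For every $K$ and $\mu$, there is such a $u$ with $\WF(\phi_u)=\cals_K$.
\end{thm}

Our phase functions $S(A,\zeta)$, $\zeta\in\reals^N$, will be homogeneous of degree $2$. The substitution $\omega=|\zeta|\zeta$ makes them homogeneous of degree $1$, and it turns $a\,d\zeta$, for $a$ of order $\mu$, into an amplitude of order $(\mu-N)/2=m+(d-2N)/4$. Lemma 25.1.2 and Proposition 25.1.5 of \cite{ho:iv} therefore say the following. The class $I^m$ is stable under pseudodifferential operators of order $0$, and membership in it is a microlocal condition. If $S$ is nondegenerate and parametrizes an open part of $\cals_K$, then $\int e^{iS}a\,d\zeta\in I^m(\cals_K)$ for $a$ of order $\mu$. Conversely, an element of $I^m(\cals_K)$ whose wavefront set is in a small conic neighborhood of a point of that open part has this form, up to a smooth section.

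\medskip
\pf
{\em Sufficiency.} By Theorem \ref{thm-wf}, microlocality and equivariance, it is enough to treat a WKB state $u=ae^{iH}$. For each division of the coordinates into two groups, $x=(x',x'')$, the subspaces $\{(\xi',-x'')=A(x',\xi'')\}$ form a translate of the standard chart, and these $2^n$ charts cover $\Lambda$ \cite{ar}. The corresponding metaplectic operator is a partial Fourier transform. So in such a chart, up to a constant factor,
$$\phi_u(A)=\iint e^{iS}a(x)\,dx\,d\eta,\qquad S=H(x)-x''\cdot\eta-\tfrac12Az\cdot z,\qquad z=(x',\eta).$$
Split the integral by a smooth cutoff in $|\eta|/|x|$. Where $|\eta|\geq C|x|$ with $C$ large, $|S_{x''}|=|H_{x''}-\eta|\geq|\eta|/2$. The derivatives of $H$ of order at least $2$ are bounded on $\supp a$, so integration by parts in $x''$ shows that this region contributes a smooth function of $A$. Where $|\eta|\leq2C|x|$, the phase is smooth and the amplitude is a symbol of order $\mu$ in $\zeta=(x,\eta)$.

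The critical set is given by
$$S_{x''}=H_{x''}-\eta=0,\qquad S_z=(H_{x'},-x'')-Az=0 .$$
On it $z\neq0$, since $z=0$ would force $x=0$. Variations of $A$ can therefore produce any variation of $S_z$ without affecting $S_{x''}$, while variations of $\eta$ produce any variation of $S_{x''}$. Thus $S$ is nondegenerate. The critical equations say that $(x,H'(x))\in K$ has coordinates $(z,Az)$ in our chart, and $S_A=q(z)$. So $S$ parametrizes an open part of $\cals_K$, and $\phi_u\in I^m(\cals_K)$.

{\em A normal form.} Let $\rho=(L,-v\circledcirc v)\in\cals_K$. Using a lagrangian subspace transversal to both $L$ and $T_vK$, choose linear symplectic coordinates in which $L=\{\xi=0\}$, $v=(e_1,0)$, and $T_vK$ is transversal to $\{x=0\}$. In a cone around $v$, $K$ is then the graph of $H'$ for a function $H$ homogeneous of degree $2$, which we extend to an even one on $\dot\reals^n$. By the computation above, with no variables $x''$, each element of $I^m(\cals_K)$ agrees microlocally near $\rho$ with an integral
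\begin{equation}
\label{eq-normal}
I_a(A)=\int e^{i(H(x)-Ax\cdot x/2)}a(A,x)\,dx .
\end{equation}
Here $a$ has order $\mu$ and is supported where $A$ is bounded, $|x|\geq1$, and $x$ is in a narrow cone around $e_1$.

{\em Necessity.} Let $u$ be even, with $\phi_u\in I^m(\cals_K)$. By Theorem \ref{thm-wf}, $\GWF(u)\subset K$, so we need only consider $v\in K$. Choose any $L$ containing $v$, and let $I_a$ be the normal form of $\phi_u$ at $\rho$. Put $\Gamma=\{|x_1|\geq|x|/2\}$ and $u_1=\chi u$, where $\chi\in S^0$ is even, supported in $\Gamma$, and equal to $1$ for large $x$ in a cone around $e_1$. By rule (a), $v\notin\GWF(u-u_1)$. Hence $\rho\notin\WF(\phi_{u_1}-I_a)$.

Define $\iota:\reals^n\to\Sym_n$ by $\iota(t)=te_1^T+e_1t^T$, and let $P(x)=\iota^Tq(x)=-x_1x$. All the covectors in $\WF(\phi_{u_1})$ and $\WF(I_a)$ belong to $q(\Gamma)$, on which $\iota^T$ is injective. By the pullback theorem (\cite{ho:i}, Theorem 8.2.4), both distributions can be pulled back by $\iota$, and
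$$(0,-e_1)\notin\WF(\iota^*\phi_{u_1}-\iota^*I_a).$$
By truncation in $x$ and the continuity of pullback, they are obtained by substituting $A=\iota(t)$ in \eqref{eq-chart} and \eqref{eq-normal}. In the variable $\tau=x_1x$, for which $d\tau=2x_1^ndx$, we find
$$\iota^*I_a(t)=\int e^{i(H(x(\tau))-t\cdot\tau)}b(t,\tau)\,d\tau,$$
with $b$ of order $(\mu-n)/2$ and $H(x(\tau))$ homogeneous of degree $1$.

The lagrangian submanifold of this integral is a graph over the frequency space. So its Fourier transform is an exponential times a symbol (\cite{ho:iv}, Proposition 25.1.3). That is, up to a smooth error, $b$ may be replaced by a symbol $b_0(\tau)$ of the same order, supported away from $0$ in a narrow cone around $e_1$. The new integral equals $\int w(x)e^{it\cdot P(x)}dx$, where
$$w(x)=|x_1|^nb_0(x_1x)e^{iH(x)}$$
is a WKB state of order $\mu$. Thus $(0,P(e_1))$ is not in the wavefront set of $\int(u_1-w)e^{it\cdot P(x)}dx$. Proposition \ref{prop-quad} gives $v\notin\GWF(u_1-w)$, and so $v\notin\GWF(u-w)$.

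{\em Existence.} Suppose that the amplitude of a WKB state $w=ae^{iH}$ agrees for large $x$ with a function $a_\infty$ homogeneous of degree $\mu$. For $v=(x,H'(x))$, dominated convergence gives
$$\lim_{t\to\infty}t^{-\mu}|(w,\gamma^1_{tv})|=\pi^{-n/4}|a_\infty(x)|\,\Big|\int e^{iH''(x)y\cdot y/2-|y|^2/2}dy\Big| .$$
So $v\in\GWF(w)$ if $a_\infty(x)\neq0$. By compactness, there are finitely many metaplectic images $w_j$ of WKB states with $\phi_{w_j}\in I^m(\cals_K)$ and $\bigcup\GWF(w_j)=K$. For each $v\in K$, the coefficient vectors $c$ with $v\notin\GWF(\sum c_jw_j)$ form a proper linear subspace. Choose $c$ outside these subspaces for a countable dense set of $v$. Then $u=\sum c_jw_j$ has $\GWF(u)=K$, and $\WF(\phi_u)=\cals_K$.
\qed

\section{The integrability of $\phi_u$}
\label{sec-lp}

The function $\mu(p)$ in \eqref{eq-mup} is continuous and strictly decreasing. The minimum is attained at $k$ for $2k\leq p\leq2k+2$, at $k=1$ for $p\leq2$, and at $k=n$ for $p\geq2n$. Thus $\mu(p)$ is locally an affine function of $1/p$, except at the {\bf exceptional exponents} $4,6,\ldots,2n$. (There are none if $n=1$.)

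\begin{thm}
\label{thm-lp}
Let $K$ be a Legendre cone and $1\leq p<\infty$. Let $f\in I^{\mu/2-d/4}(\cals_K)$; for example, $f=\phi_u$ for a quantization $u$ of $K$ of order $\mu$.
\begin{enumerate}
\item[(a)] If $\mu<\mu(p)$, then $f\in L^p$.
\item[(b)] If $\mu=\mu(p)$, $p>1$, and $p$ is not exceptional, then $f\in L^{p,\infty}$.
\item[(c)] If $K$ is linear, or if $K$ is arbitrary and $p\leq4$, some quantization $u$ of order $\mu(p)$ has $\phi_u\notin L^p$. If $K$ is linear and $p$ is exceptional, some quantization of order $\mu(p)$ has $\phi_u\notin L^{p,\infty}$.
\end{enumerate}
\end{thm}

Since $L^{p,\infty}\subset L^{p_0}$ on $\Lambda$ for $p_0<p$, part (c) also rules out a weak type bound for $p>1$ and $\mu>\mu(p)$. Parts (a) and (b) will follow from the next estimate, and part (c) is proved in Section \ref{sec-examples}. The notation $\lesssim$ stands for an inequality up to a constant independent of $\lambda$ and of the small parameters $\tau,\delta$ below.

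\begin{prop}
\label{prop-dyadic}
Let $H$ be real, smooth on $\dot\reals^n$ and homogeneous of degree $2$. Let $b$ range over a bounded set of smooth functions supported in $\frac12\leq|y|\leq2$, and let $B$ be a ball about $0$ in $\Sym_n$. For $\lambda\geq1$, put
$$J(A)=\lambda^{n/2}\int b(y)e^{i\lambda(H(y)-Ay\cdot y/2)}dy .$$
If $1\leq p<\infty$ is not exceptional, then $\|J\|_{L^p(B)}\lesssim\lambda^{-\mu(p)/2}$.
\end{prop}

\noindent{\bf Proof of (a) and (b).}\
By a microlocal partition of unity, we may suppose that $f$ has the normal form \eqref{eq-normal}. Expand $a(A,x)$ in a Fourier series in $A$ on a large cube. The coefficients decrease rapidly in $S^\mu$, and $L^{p,\infty}$ is normable for $p>1$. So it suffices to estimate $f$ on $B$ when $a$ is independent of $A$, uniformly on bounded sets of $S^\mu$. A dyadic decomposition in $x$ and the substitution $x=\sqrt\lambda\,y$ then give $f=\sum\lambda^{\mu/2}J_\lambda$, where $\lambda$ runs over the powers of $4$ and each $J_\lambda$ is as in Proposition \ref{prop-dyadic}.

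In (a), we may increase $p$ slightly so that it is not exceptional. The series then converges in $L^p(B)$.

For (b) we use Bourgain's summation argument \cite{bo}. Choose $p_0<p<p_1$ close to $p$, and let $\beta=k(k+1)/2$, where $k$ gives the minimum in \eqref{eq-mup}. Then
$$\|\lambda^{\mu/2}J_\lambda\|_{p_i}\lesssim\lambda^{\beta(1/p-1/p_i)} .$$
Given $s\geq1$, put $\lambda_0=s^{p/\beta}$. The terms with $\lambda\leq\lambda_0$ have a sum of norm $\lesssim s\lambda_0^{-\beta/p_1}$ in $L^{p_1}$, and the others have a sum of norm $\lesssim s\lambda_0^{-\beta/p_0}$ in $L^{p_0}$. By Chebyshev's inequality, $|\{|f|>s\}|\lesssim\lambda_0^{-\beta}=s^{-p}$.
\qed

\subsection{A stationary phase estimate}

For (b), it is essential that Proposition \ref{prop-dyadic} contain no logarithmic factor. To achieve this we need a stationary phase bound with nearly the optimal power of the hessian determinant. (Uniform bounds with other powers, under weaker smoothness assumptions, are in \cite{lo}.) The critical points will be counted by polynomial approximation, an idea taken from Yomdin \cite{yo}.

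\begin{prop}
\label{prop-sp}
Let $\tau=\lambda^{-1/(4N+12)}$. Let the real function $\Psi$ range over a bounded subset of $C^\infty(\reals^N)$, and let $a$ be supported in a fixed ball, with $|\partial^\alpha a|\leq C_\alpha\tau^{-|\alpha|}$. If $|\det\Psi''|\geq\delta\geq\tau$ on $\supp a$, then for every $\eps>0$,
$$\lambda^{N/2}\Big|\int ae^{i\lambda\Psi}dz\Big|\leq C_\eps\,\delta^{-1/2-\eps}.$$
\end{prop}

\pf
Since $\det\Psi''$ is bounded, we may assume that $\delta\leq1$, $\eps<1$, and $\lambda$ is large. At a point $z$ where $|\det\Psi''|\geq\delta/4$, we have $\|\Psi''(z)^{-1}\|\lesssim1/\delta$. The inverse function theorem then gives two facts, with a small uniform constant $c$. First, $\Psi'$ is injective on the ball of radius $c\delta$ about $z$. Second, if $|\Psi'(z)|\leq c\delta^2$, there is a nondegenerate critical point at distance $O(|\Psi'(z)|/\delta)$ from $z$.

Let $\calz$ be the set of critical points, in a slightly larger fixed ball, at which $|\det\Psi''|\geq\delta/2$. By the first fact, they are $c\delta$-separated. We claim that $\#\calz\lesssim\delta^{-\eps}$. The separation proves this unless $\delta$ is small. For small $\delta$, cover the ball by $O(\delta^{-\eps})$ cubes of side $\delta^{\eps/N}$. On the double of each cube, $\Psi$ differs by $O(\delta^3)$ in $C^3$ from a Taylor polynomial whose degree $M$ depends only on $\eps$ and $N$. By the second fact, applied to this polynomial, each point of $\calz$ in the cube is within $O(\delta^2)$ of a nondegenerate critical point of the polynomial. Different points of $\calz$ give different critical points, and B\'ezout's theorem allows at most $M^N$ of these. This proves the claim.

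Set $\rho=\lambda^{-1/2}\tau^{-2}=\tau^{2N+4}$, and take $\psi\in C^\infty_c$ equal to $1$ on the unit ball. Write
$$a=a_0+\sum_{z_0\in\calz}a\,\psi\big((z-z_0)/\rho\big);$$
the terms in the sum have disjoint supports. By the second fact, $|\Psi'|\gtrsim\tau\rho$ on $\supp a_0$. Each integration by parts therefore gains a factor $\lambda^{-1}(\tau\rho)^{-2}=\tau^2$, and $a_0$ contributes $O(\lambda^{-\infty})$.

In the term for $z_0$, replace $a$ by $a(z_0)$, and $\Psi$ by its Taylor polynomial of degree $2$. The error is
$$\lesssim\lambda^{N/2}\rho^N(\rho/\tau+\lambda\rho^3)\lesssim\lambda^{-1/2}\tau^{-2N-6}=1 .$$
By Parseval's formula, what remains is $\lesssim|\det\Psi''(z_0)|^{-1/2}\|\widehat\psi\|_1\lesssim\delta^{-1/2}$. Summing over $\calz$ finishes the proof.
\qed

\subsection{Proof of Proposition \ref{prop-dyadic}}

It suffices to treat $p=1$, $p>2n$, and $2k<p<2k+2$ for $1\leq k<n$. The range $1<p\leq2$ then follows from H\"older's inequality.

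\medskip
{\em The case $p=1$.} Divide $b$ smoothly into $O(\lambda^{(n-1)/2})$ pieces supported in sectors of angle $\lambda^{-1/2}$. After a rotation, a given sector is centered on $e_1$. In the variables $s=y_1^2$ and $z_j=\lambda^{1/2}y_1y_j$, $j\geq2$, homogeneity and Taylor's formula show that the phase is
$$\lambda s\big(H(e_1)-\tfrac12A_{11}\big)+\lambda^{1/2}\sum_{j\geq2}z_j\big(\partial_jH(e_1)-A_{1j}\big)$$
plus a function bounded in $C^\infty$, uniformly for $A\in B$. So this piece of $J$ is bounded by $\lambda^{1/2}$ times a rapidly decreasing function of the coefficients of $s$ and the $z_j$. Its $L^1(B)$ norm is $\lesssim\lambda^{1/2}\lambda^{-1}\lambda^{-(n-1)/2}$. Summation gives $\|J\|_1\lesssim\lambda^{-1/2}$, as required.

\medskip
{\em Powers of $J$.} Homogeneity will not be used again, so we modify $H$ near $0$ to make it smooth. For $1\leq l\leq n$, let $Y$ denote an $n\times l$ matrix with columns $y_1,\ldots,y_l$. All integrals in $Y$ are over the set where $|y_i|\leq2$. For a bounded function $c$, put
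$$P_l[c](A)=\lambda^{nl/2}\int c\prod_ib(y_i)\,e^{i\lambda(\sum H(y_i)-A\cdot YY^T/2)}dY ,$$
so that $P_l[1]=J^l$. The volume $\vol Y=(\det Y^TY)^{1/2}$ is the product of the distances from each column to the span of the preceding ones. Integrating in $y_l,\ldots,y_1$ successively, we get
\begin{equation}
\label{eq-vol}
\int(\vol Y)^{-s}dY<\infty\qquad\text{for }s<n-l+1 .
\end{equation}

Choose a partition of unity $\sum\chi_I=1$ on the grassmannian of $l$-planes in $\reals^n$, with compact supports in the usual coordinate charts, and evaluate it on the span of the columns of $Y$. The index $I$ selects $l$ rows of $Y$. Call the resulting square block $X$ and the remaining block $Z$. Then $\chi_I=\chi(ZX^{-1})$ for some $\chi\in C^\infty_c$, and $\vol Y$ is comparable to $|\det X|$ on its support. Divide $A$ into corresponding blocks, so that
$$\tfrac12A\cdot YY^T=\tfrac12A_1\cdot XX^T+A_2X\cdot Z+\tfrac12A_3\cdot ZZ^T .$$
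Norms in $A_2$ and $A_3$ are taken over fixed bounded sets. We allow $c$ to depend on $A_3$ as well as on $Y$, and assume that $|c|\leq1$. With $N=l(n-l)$ and $\Psi=\sum H(y_i)-\frac12A_3\cdot ZZ^T$, let
$$G(X,A_2,A_3)=\lambda^{N/2}\int\chi_I\,c\prod_ib(y_i)\,e^{i\lambda(\Psi-A_2X\cdot Z)}dZ .$$
(If $l=n$, the variables $Z,A_2,A_3$ are absent.) Then
$$P_l[\chi_Ic]=\lambda^{l^2/2}\int Ge^{-i\lambda A_1\cdot XX^T/2}dX .$$

In polar coordinates $X=M^{1/2}O$, with $M=XX^T$ and $O$ orthogonal, $dX$ is a constant multiple of $(\det M)^{-1/2}dM\,dO$. Let $2\leq r<\infty$, with conjugate exponent $r'$. Apply the Hausdorff--Young inequality in $A_1$, Jensen's inequality in $O$, and Minkowski's inequality in $(A_2,A_3)$. The result is
\begin{equation}
\label{eq-hy}
\|P_l[\chi_Ic]\|_{L^r(B)}\lesssim\lambda^{l^2/2-l(l+1)/2r}\Big(\int\|G(X,\cdot,\cdot)\|_r^{r'}\,|\det X|^{1-r'}dX\Big)^{1/r'} .
\end{equation}
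The map $A_2\mapsto A_2X$ has determinant $(\det X)^{n-l}$, so Plancherel's theorem gives
\begin{equation}
\label{eq-planch}
\int|G|^2dA_2\lesssim|\det X|^{-(n-l)}\int|\chi_Ic|^2dZ .
\end{equation}
By \eqref{eq-vol} with $s=3/4$, the region $\vol Y<\lambda^{-2n^2}$ contributes $O(\lambda^{-1})$ to $P_l[\chi_Ic]$. On the rest we combine \eqref{eq-hy}, for $r=2$, with \eqref{eq-planch}. For every $\eps>0$, this yields
\begin{equation}
\label{eq-l2}
\|P_l[\chi_Ic]\|_2^2\lesssim\lambda^{l(l-1)/2+2n^2\eps}\iint|c|^2(\vol Y)^{\eps-(n-l+1)}dY\,dA_3+\lambda^{-2}.
\end{equation}
In particular, by \eqref{eq-vol},
\begin{equation}
\label{eq-even}
\int_B|J|^{2l}\lesssim\lambda^{l(l-1)/2+\eps}\qquad\text{for }1\leq l\leq n\text{ and every }\eps>0 .
\end{equation}

\medskip
{\em The case $p>2n$.} Use \eqref{eq-hy} with $l=n$, $c=1$ and $r=p/n>2$. Here $G$ is bounded, and $|\det X|^{1-r'}$ is integrable by \eqref{eq-vol}. We obtain $\|J\|_p^n\lesssim\lambda^{n^2/2-n^2(n+1)/2p}$, which is the required estimate.

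\medskip
{\em The case $2k<p<2k+2$, $k<n$.} We must show that
$$\int_B|J|^p\lesssim\lambda^{\omega(p)},\qquad\text{where }\ \omega(t)=\frac{kt}2-\frac{k(k+1)}2 .$$
Note that \eqref{eq-even} gives the corresponding bounds at $t=2k$ and $t=2k+2$, with a loss of $\lambda^\eps$. We will split $J^k$ into two degenerate parts, each gaining a power of $\lambda$ at one of these endpoints, and a main part which can be estimated directly.

Take $l=k$, and let $\tau$ be as in Proposition \ref{prop-sp} with $N=k(n-k)$. For each $I$, the hessian determinant of $\Psi$ in $Z$ is
$$\Delta=\prod_{i=1}^k\det\big(H_{zz}(y_i)-A_3\big),$$
where $H_{zz}$ is the hessian of $H$ in the coordinates outside $I$. The function $|\det|^{-s}$ is locally integrable on symmetric matrices for $s<1$, because the image of Lebesgue measure under the eigenvalue map has the locally bounded density $C\prod_{i<j}|a_i-a_j|$. If $|\Delta|\leq\delta$, one of its factors is at most $\delta^{1/k}$. Hence, uniformly in $Y$ and for every $\eps>0$,
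\begin{equation}
\label{eq-sublevel}
|\{A_3:|\Delta|\leq\delta\}|\lesssim\delta^{1/k-\eps}.
\end{equation}

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi_1(t)=\psi(t/2)-\psi(t)$. Then $J^k=F_1+F_2+F_3$, where
\begin{align*}
F_1&=\sum_IP_k\big[\chi_I1_{|\det X|<\tau}\big],\\
F_2&=\sum_IP_k\big[\chi_I1_{|\det X|\geq\tau}\,\psi(\Delta/\tau)\big],\\
F_3&=\sum_I\sum_\delta P_k\big[\chi_I1_{|\det X|\geq\tau}\,\psi_1(\Delta/\delta)\big].
\end{align*}
Here $\delta$ runs over $\tau,2\tau,4\tau,\ldots$, and only $\delta\lesssim1$ contribute. The three sets $B_j=\{A\in B:|J|^k\leq3|F_j|\}$ cover $B$.

The product $F_1J$ is $P_{k+1}[c]$, where $0\leq c\leq1$, $c$ depends only on the matrix $Y$ of the first $k$ columns, and $\vol Y\lesssim\tau$ on its support. Apply \eqref{eq-l2} with $l=k+1$, and integrate first in the last column. By \eqref{eq-vol}, the remaining integral is
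$$\lesssim\int_{\vol Y\lesssim\tau}(\vol Y)^{-(n-k)}dY\lesssim\tau^{1/2}.$$
For $F_2$, apply \eqref{eq-l2} with $l=k$, integrate first in $A_3$, and use \eqref{eq-sublevel}. Since $\tau$ is a fixed negative power of $\lambda$ and $\eps$ is arbitrary, there is $\eps_1>0$ such that
$$\int_{B_1}|J|^{2k+2}\leq9\|F_1J\|_2^2\lesssim\lambda^{\omega(2k+2)-\eps_1},\qquad\int_{B_2}|J|^{2k}\leq9\|F_2\|_2^2\lesssim\lambda^{\omega(2k)-\eps_1}.$$
On each of these two sets, use H\"older's inequality, with \eqref{eq-even} at the other endpoint. As $\omega$ is affine and $p$ lies strictly between the endpoints, we get $\int_{B_1\cup B_2}|J|^p\lesssim\lambda^{\omega(p)}$.

It remains to show that $\|F_3\|_r^r\lesssim\lambda^{\omega(p)}$ for $r=p/k$. Consider the function $G$ for the term $(I,\delta)$. It vanishes unless $|\det X|\geq\tau$, in which case $\|X^{-1}\|\lesssim1/\tau$. So the amplitude of the integral in $Z$ satisfies the hypotheses of Proposition \ref{prop-sp}, and
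$$|G|\lesssim\delta^{-1/2-\eps}.$$
On the other hand, $\int\chi(ZX^{-1})^2dZ\lesssim|\det X|^{n-k}$. Thus \eqref{eq-planch} and \eqref{eq-sublevel} give
$$\iint|G|^2dA_2\,dA_3\lesssim\delta^{1/k-\eps}.$$
Together, these show that, uniformly in $X$,
$$\|G(X,\cdot,\cdot)\|_r^r\lesssim\delta^{1/k-(r-2)/2-(r-1)\eps}.$$
Because $r<2+2/k$, the exponent is positive for small $\eps$. Because $r>2$, the weight $|\det X|^{1-r'}$ in \eqref{eq-hy} is integrable. So the term $(I,\delta)$ has $L^r$ norm $\lesssim\lambda^{\omega(p)/r}\delta^{\eps_2}$ for some $\eps_2>0$. The sum over $\delta$ is a geometric series, and the proof is complete.
\qed

\subsection{Sharpness of the bounds}
\label{sec-examples}

The following two examples prove part (c) of Theorem \ref{thm-lp}.

\begin{ex}
Let $K$ be arbitrary and $1\leq p\leq4$, so that $\mu=\mu(p)=2/p-1$. Represent part of $K$ as the graph of $H'$ over a cone around $e_1$. Adding a quadratic form to $H$ is a linear symplectic change of coordinates, so we may assume that $H''(e_1)=\operatorname{diag}(0,1,\ldots,1)$. By Euler's identity, $H'(e_1)=0$ and $H(e_1)=0$.

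Let $u$ be a WKB state with amplitude $|x_1|^\mu\psi(x_2/x_1,\ldots,x_n/x_1)$ for $|x_1|\geq1$, where $\psi$ has small support and $\psi(0)=1$. Substitute $x=\pm\sqrt s\,(1,y)$ in \eqref{eq-chart}. For $A$ near $0$, the function $H(1,y)-\frac12A(1,y)\cdot(1,y)$ has a single critical point on $\supp\psi$, which is nondegenerate. Its critical value $t(A)$ satisfies $t(0)=0$ and $\partial t/\partial A_{11}=-\frac12$. Stationary phase in $y$ gives, up to a smooth function,
$$\phi_u(A)=\int_1^\infty e^{ist(A)}\big(c(A)s^{1/p-1}+c_1(A,s)\big)ds ,$$
where $c(0)\neq0$ and $c_1$ is a symbol of order $1/p-2\leq-1$. As $t\to0$, the first term is comparable to $|t|^{-1/p}$ in absolute value, and the second is $O(\log(1/|t|))$. Hence $\phi_u\notin L^p$.
\end{ex}

\begin{ex}
Let $K$ be linear and $p>2$. By equivariance, we may take $K=\{\xi=0,\ x\neq0\}$. Let $k$ give the minimum in \eqref{eq-mup}, with $p=2k+2$ if $p$ is exceptional, and put $\nu=-\mu(p)/2>0$. The function
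$$u(x)=\int_0^\infty t^{\nu-1}e^{-t-t|x|^2/2}dt=\Gamma(\nu)\big(1+\tfrac12|x|^2\big)^{-\nu}$$
is a quantization of $K$ of order $\mu(p)$. If $a_1,\ldots,a_n$ are the eigenvalues of $A$, then
$$\phi_u(A)=(2\pi)^{n/2}\int_0^\infty t^{\nu-1}e^{-t}\prod_j(t+ia_j)^{-1/2}dt ;$$
the interchange of integrals is justified by the local integrability of $|\det A|^{-1/2}$.

For powers of two $\alpha\leq\beta\leq1$, with $\beta=1$ if $k=n$, put $\ell_j=\alpha$ for $j\leq k$, $\ell_{k+1}=\beta$, and $\ell_j=1$ for $j>k+1$. Let $\Omega_{\alpha\beta}$ be the set of matrices whose eigenvalues can be ordered so that
$$j\ell_j<(-1)^ja_j<(j+\tfrac12)\ell_j,\qquad 1\leq j\leq n .$$
These sets are disjoint. By the formula for the density of the eigenvalues, the measure of $\Omega_{\alpha\beta}$ is comparable to $\prod\ell_j^{\,j}=\alpha^{k(k+1)/2}\beta^{k+1}$.

On $\Omega_{\alpha\beta}$, the $a_j$ alternate in sign and increase in absolute value. Therefore the argument $-\frac12\sum\arctan(a_j/t)$ of the integrand lies in $[-\pi/4,\pi/4]$ for every $t$. Taking real parts and keeping only $\alpha/2<t<\alpha$, we get
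$$|\phi_u|\gtrsim s_{\alpha\beta}:=\alpha^{\nu-k/2}\beta^{-1/2}=\alpha^{-k(k+1)/2p}\beta^{-1/2}.$$
With $\beta=1$, each of the infinitely many sets $\Omega_{\alpha1}$ contributes at least a fixed amount to $\int|\phi_u|^p$. So $\phi_u\notin L^p$.

If $p=2k+2$ is exceptional, then $k<n$, and the measure of $\Omega_{\alpha\beta}$ is comparable to $s_{\alpha\beta}^{-p}$ for every $\beta$. For large $s$, there are $\gtrsim\log s$ pairs $(\alpha,\beta)$ for which $s_{\alpha\beta}$ is comparable to $s$. Hence $|\{|\phi_u|>cs\}|\gtrsim s^{-p}\log s$ for some $c>0$, and $\phi_u\notin L^{p,\infty}$.
\end{ex}

\end{document}
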